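\documentclass[10pt,aps,pra,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath}
\begin{document}

\title{A proposed 0.3 second sequence for metastable helium\\ Bose-Einstein condensates in a contracting optical box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a route to Bose-Einstein condensation (BEC) of metastable helium that uses a single, continuously shrinking optical box and no magnetic trap. Raman cooling holds the gas near $40\,\mu$K while its density rises about ninetyfold, and the gas then evaporates over the moving walls. We derive closed-form bounds on the duration and yield of each stage in a kinetic model that includes photon reabsorption, light-assisted collisions, collisional opacity, Bose statistics and three-body recombination with its secondary collisions. The model gives at least $10^6$ condensed atoms, at a condensate fraction of 90\%, within 0.30 seconds including loading. The fastest reported helium sequence takes 3.3 seconds for a similar number. The result is a prediction and has not been tested experimentally.
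\end{abstract}

\maketitle

Most measurements on a Bose-Einstein condensate (BEC) destroy it, so the preparation time sets the rate at which data can be taken. Rubidium sources now deliver $10^5$ atoms at 1\,Hz \cite{Rudolph15} or $4\times10^4$ atoms in 486\,ms \cite{Hetzel24}, and rubidium has also been brought to degeneracy by laser cooling alone \cite{Hu17,Urvoy19,Xin25}.

Speed is especially valuable for helium in the metastable $2^3S_1$ state (He$^*$). These atoms can be counted one at a time in three dimensions \cite{Vassen12}, which gives access to high order correlation functions, but one such measurement can need $10^4$ to $10^5$ runs. Bouton \emph{et al.} reached a 6\,s cycle by combining grey molasses, a magnetic trap and a crossed dipole trap \cite{Bouton15}. Abbas \emph{et al.} replaced evaporation in the magnetic trap by 1D Doppler cooling and obtained $\sim10^6$ condensed atoms in 3.3\,s \cite{Abbas21}. We know of no faster He$^*$ sequence in the literature. It spends 1\,s loading a magneto-optic trap (MOT), about 0.8\,s in the magnetic trap and 1\,s evaporating, and it loses nine atoms in ten on transfer to the dipole trap.

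In this work, we show that a kinetic model predicts the same number of condensed atoms in 0.30\,s if all cooling after the molasses is done in a contracting box. The scheme builds on Raman cooling \cite{Kasevich92,Lee96}, its use with slow, detuned optical pumping \cite{Castin98,Wolf00,Urvoy19}, compression by blue-detuned walls \cite{Friedman00,Bienaime12}, evaporation in traps of adjustable size \cite{Kinoshita05,Roy16} and uniform condensates \cite{Gaunt13}. To these we add a temperature bound for Raman cooling between moving walls that holds for any velocity distribution, an escape law for a collisionally opaque box, and bounds on the evaporation through the transition. The coefficients of the model are measured values or estimates given below. The bounds, collected in Table~\ref{tab:seq}, follow from the model analytically.

\begin{table}[b]
\caption{The proposed sequence, with the state at the end of each step. The duration and final cloud of the second step are design inputs. Later durations are upper bounds and later atom numbers are lower bounds. The kinetic energy per atom is $3k_B\Theta/2$ and the equilibrium entropy per atom is $k_Bs$.}
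\label{tab:seq}
\begin{ruledtabular}
\begin{tabular}{lrrrr}
Step & $t$ (ms) & $N/10^6$ & $\Theta$ ($\mu$K) & $s$\\ \hline
MOT loading & 120 & 80 & & \\
Molasses, box loading & 20 & 74 & $\le50$ & \\
Raman cooling & 17 & 50 & 38 & 10.291\\
Dark compression & 6 & 50 & 200 & 10.291\\
I, $\eta=5$ & 26 & 25.3 & 200 & 7.861\\
II, $\eta=5$ & 24 & 8.74 & 20 & 4.433\\
III, $\eta=4$ & 41 & 2.07 & 1.519 & 1.284\\
IV, $\eta=3$ & 46 & 1.12 & 0.033 & 0.128\\ \hline
Total & 300 & & &
\end{tabular}
\end{ruledtabular}
\end{table}

The trap is a cube of side $L$ bounded by six blue-detuned light sheets \cite{wall_note}. We model them as thin, specular walls whose position and height $U$ can be set independently. For the 1083\,nm line we use the linewidth $\Gamma/2\pi=1.63$\,MHz, the wavenumber $k=(172.4\,\mathrm{nm})^{-1}$ and the recoil velocity $v_r=\hbar k/m=9.20$\,cm/s. The scattering length is $a=7.512$\,nm \cite{Moal06}, so the elastic cross section is $\sigma=8\pi a^2=1.418\times10^{-11}$\,cm$^2$.

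The sequence starts from the beamline of Ref.~\cite{Abbas21}, whose measured flux is $F=9\times10^8$\,atoms/s and whose MOT reaches $N_s=1.7\times10^8$ atoms in 1\,s. We assume that this flux is captured, and drop the assumption at the end. The MOT loss rate is convex in $N$, vanishes at $N=0$ and is at most $F$ at $N_s$. Hence $\dot N\ge F(1-N/N_s)$ and $N\ge N_s(1-e^{-Ft/N_s})$, which gives $8.0\times10^7$ atoms in 120\,ms.

We allow 20\,ms for MOT compression, grey molasses and optical pumping to $m_J=+1$. The resulting cloud is taken to be Gaussian, with rms radius 0.8\,mm along each axis, peak density $1.0\times10^{10}$\,cm$^{-3}$ and temperature at most $50\,\mu$K. For comparison, Ref.~\cite{Bouton15} reached $1.1\times10^{10}$\,cm$^{-3}$ and sub-Doppler temperatures with a much larger He$^*$ cloud. A box with $L=3.6$\,mm encloses 92.8\% of the atoms, so $N_i=7.4\times10^7$.

The box is then contracted as $L\propto e^{-Ht}$, with $H=100$\,s$^{-1}$, and reaches $L_1=0.70$\,mm in under 17\,ms. Meanwhile, counter-propagating Raman beams drive $m_J=+1\to0$ along each of the six directions $\mathbf e=\pm\hat x,\pm\hat y,\pm\hat z$, changing the velocity by $-2v_r\mathbf e$ \cite{raman_note}. One beam of each pair has a broad spectrum whose power density rises linearly with detuning, so that the transition rate is
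\begin{equation}
w_{\mathbf e}(\mathbf v)=\frac{\gamma}{2v_r}\max(\mathbf e\cdot\mathbf v,0),\qquad\gamma=5H.
\end{equation}
The mean acceleration is then exactly $-\gamma\mathbf v$. With $u^2=\langle v^2\rangle/3$, the Cauchy-Schwarz inequality bounds the mean total transition rate by
\begin{equation}
W\le 3\gamma u/2v_r.
\label{eq:W}
\end{equation}

Two opposed $\sigma^+$ beams, detuned by $\Delta\approx2\pi\times100$\,MHz to the blue of $2^3P_1$ and offset from each other by about 10\,MHz, return the atoms to $m_J=+1$ at the rate $\Gamma_p=2.5\times10^4$\,s$^{-1}$. This takes two photons on average. Since $W/\Gamma_p\sim0.1$, we treat the return as instantaneous. The cycle avoids $m_J=-1$, and Penning ionisation between $m_J=0$ and $+1$ is suppressed \cite{Partridge10}. Collisions between two $m_J=0$ atoms cost only about 1\,s$^{-1}$ at the final density and are neglected. Off-resonant light adds stray photons, for which we allow $R_b=950$\,s$^{-1}$ per atom \cite{raman_note}.

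Two effects limit the density $n$ in this stage. The first is reabsorption of the last, $\pi$-polarised photon of a cycle, in a two-photon transition with the pump beam that produced it \cite{Castin98,Urvoy19}. At an angle $\vartheta$ to that beam the frequency-integrated cross section is $(3\pi^2/k^2)(\Gamma_p/2)\sin^2\vartheta$. For a Maxwellian gas, the relative Doppler shift has probability density $1/(2\sqrt\pi Qu)$ at resonance, where $Q=2k\sin(\vartheta/2)$. Averaging over the emission pattern $\frac32\sin^2\vartheta$ and taking a path length $L/2$, we estimate the reabsorption probability as
\begin{equation}
p\approx\frac{8\pi^{3/2}}{35}\,\frac{nL\Gamma_p}{k^3u}.
\end{equation}
At the end of the contraction this is $0.06\,(3v_r/u)$, and one-photon rescattering adds $0.002$. We use $p=0.1$ throughout. Each scattering or reabsorption is assigned a random kick of mean square $2v_r^2$. Including repeated reabsorption, the mean square kick per Raman transition is
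\begin{equation}
4v_r^2+\frac{4+2p}{1-p}\,v_r^2=\frac{26}{3}v_r^2.
\label{eq:kick}
\end{equation}

The second effect is absorption of pump light by close pairs \cite{Burnett96}, which we assume always ejects both atoms. Write the resonant dipole interaction at separation $r$ as $V=\hbar\Gamma M/(kr)^3$, where
\[
M=\tfrac34\big[\mathbf D_1^\dagger\!\cdot\!\mathbf D_2-3(\mathbf D_1^\dagger\!\cdot\!\hat{\mathbf r})(\mathbf D_2\!\cdot\!\hat{\mathbf r})+\mathrm{h.c.}\big]
\]
and $\mathbf D$ is the normalised lowering operator. In the quasi-static approximation the ratio of pair absorption to single-atom scattering is
\begin{equation}
\frac{2\pi\Delta^2}{\Gamma}\,n\!\int\! d^3r\,\langle\delta(\Delta-V/\hbar)\rangle=\frac{8\pi^2}{3}\langle M_+\rangle\frac{n}{k^3}.
\label{eq:pair}
\end{equation}
Here $M_+$ is the positive part of $M$. The average is over $\hat{\mathbf r}$, with one atom in $2^3P_1$ and the other in $2^3S_1$, both with $m_J=+1$. The first atom can emit $\pi$ or $\sigma^+$ and the second can absorb $\pi$ or $\sigma^-$, each with strength $1/2$. The four angular averages give $\langle M^2\rangle=\frac9{16}\cdot\frac14(\frac45+\frac35+\frac35+\frac65)=\frac9{20}$. As $\langle M\rangle=0$, we have $\langle M_+\rangle\le\frac12\langle M^2\rangle^{1/2}$, so the ratio (\ref{eq:pair}) is below $9n/k^3$. We apply this value to all photons, as a velocity-independent loss at the mean density:
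\begin{equation}
\frac{\dot N}{N}=-\frac{18N}{k^3L^3}R,\qquad R=\frac{2W}{1-p}+R_b.
\label{eq:loss}
\end{equation}

The temperature can now be bounded without assuming thermal equilibrium or slow walls. Let $\mathbf c=\mathbf v+H\mathbf x$, with $\mathbf x$ measured from the centre of the box. Reflection from a moving wall reverses one component of $\mathbf c$, and elastic collisions conserve $\sum c^2$, so neither changes $y=\langle c^2\rangle/3$. The drift of $\mathbf c$ is $-\beta\mathbf v$, with $\beta=\gamma-H=4H$. Using $2\mathbf c\cdot\mathbf v=c^2+v^2-H^2x^2$, $\langle x^2\rangle/3\le L^2/4$ and Eqs.~(\ref{eq:W}) and (\ref{eq:kick}),
\begin{align}
\dot y&\le-\beta\Big(y+u^2-\frac{H^2L^2}{4}\Big)+\frac{13}{3}\gamma v_ru+\frac23R_bv_r^2\nonumber\\
&\le-\beta\Big(y-9v_r^2-\frac{H^2L^2}{4}\Big).
\label{eq:ydot}
\end{align}
The second line follows by maximising over $u$, since $(13\gamma/6\beta)^2+2R_b/3\beta=8.92$. The function $9v_r^2+H^2L^2/2$ satisfies this line with equality. It starts at $0.141$\,m$^2$/s$^2$, while $y$ starts below $0.111$\,m$^2$/s$^2$. Therefore
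\begin{equation}
y\le9v_r^2+H^2L^2/2
\label{eq:y}
\end{equation}
at all times, and the final temperature $my/k_B$ is below $38\,\mu$K.

The same inequality controls the loss, because $u\le\sqrt y+HL/2$. By Eq.~(\ref{eq:loss}), $1/N$ increases by $18k^{-3}\int R\,L^{-3}dt$. Extending the integral back to $t=-\infty$ only enlarges it, and with the weight $L^{-3}dt$ the means of $L$ and $L^2$ are then $3L_1/2$ and $3L_1^2$. By concavity of the square root the mean of $u$ is at most $0.342$\,m/s, and that of $R$ is at most $7150$\,s$^{-1}$. The number remaining obeys
\begin{equation}
\frac1{N_1}\le\frac1{N_i}+\frac{18\times7150\,\mathrm s^{-1}}{3Hk^3L_1^3}<\frac1{5.01\times10^7}.
\end{equation}
We continue with $5.0\times10^7$ atoms at $38\,\mu$K, to which any better outcome can be reduced by discarding atoms or heating. The phase space density is $4.1\times10^{-4}$. This is about a hundred times the peak value implied by the magnetic trap parameters of Ref.~\cite{Abbas21} after 500\,ms of Doppler cooling.

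The cooling light is now switched off and the walls continue at constant speed. The velocity relative to the local contraction then scales exactly as $1/L$. In under 6\,ms the gas reaches $200\,\mu$K at $L=0.305$\,mm, with negligible loss. Its density is $1.76\times10^{12}$\,cm$^{-3}$ and its elastic collision rate is about $3\times10^3$\,s$^{-1}$.

Evaporation is performed by setting the wall height to $U=\eta k_BT$. As usual we take the trapped atoms to be in equilibrium \cite{Luiten96}, with fugacity $z$ and thermal wavelength $\lambda_T$. The standard ergodic escape rate does not apply, however. A flat wall selects only the normal velocity, as in one-dimensional evaporation \cite{Surkov96}, and an atom may collide again on its way out.

Consider the atoms with $v_x>v_c=\sqrt{2U/m}$. We approximate their distribution by $\phi(x)\,ze^{-mv^2/2k_BT}$, where the filling $\phi$ vanishes at the wall they are moving away from. Let $\nu$ be the rate at which such an atom collides and leaves both partners below $v_c$. By detailed balance the reverse collisions refill the tail, so $\langle v_x\rangle\phi'=\langle\nu\rangle(1-\phi)$, with averages taken over the tail. At the far wall $\phi=1-e^{-\kappa L}$, where $\kappa=\langle\nu\rangle/\langle v_x\rangle$. Summing the flux through six walls gives the escape rate per atom,
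\begin{equation}
\Gamma_e=\frac{z\,\Gamma_0(T)}{n\lambda_T^3},\qquad
\Gamma_0(T)=\tfrac32\,\bar v\,\kappa\,e^{-\eta}\,\mathcal E(\kappa L),
\label{eq:escape}
\end{equation}
where $\bar v=\sqrt{8k_BT/\pi m}$ and $\mathcal E(x)=(1-e^{-x})/x$.

To find $\kappa$, let the partner have velocity $\mathbf v'$ and let $g$ be the relative speed. After an $s$-wave collision the two $x$ velocities are $(v_x+v_x'\pm g\xi)/2$, with $\xi$ uniform on $[0,1]$. Both lie below $v_c$ with probability $\max(2v_c-v_x-v_x',0)/g$. The factor $g$ cancels in the collision rate, $v_x'$ has zero mean, and Bose stimulation only adds to the rate. Hence $\nu\ge n\sigma(2v_c-v_x)$. Setting $\epsilon=mv_x^2/2k_BT-\eta$ and using Jensen's inequality,
\begin{equation}
\frac{\kappa}{n\sigma}\ge\int_0^\infty\!\Big(\frac{2}{\sqrt{1+\epsilon/\eta}}-1\Big)e^{-\epsilon}d\epsilon\ge\frac2{\sqrt{1+1/\eta}}-1.
\end{equation}
This is at least 0.82 for $\eta=5$ and 0.73 for $\eta=3$. The integral is below one, so Jensen's inequality also shows that the mean of $\epsilon$ under the same weight is at least $2/\sqrt{1+2/\eta}-1$, which exceeds $1/2$ for $\eta\ge3$. The transverse motion carries a further $k_BT$.

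We adopt the smaller values $\kappa=n\sigma/2$ and $\eta'=\eta+3/2$, where $\eta'k_BT$ is the energy per escaping atom. They leave room for the overlap between the tails of different walls and for the fall of $\sigma$ with energy, which is a factor of about 0.7 for these collisions at $200\,\mu$K.

The density is never raised above $n_m=2\times10^{13}$\,cm$^{-3}$, where $\kappa=1.418\times10^4$\,m$^{-1}$. The measured loss coefficients for a thermal gas are $L_2=2(1)\times10^{-14}$\,cm$^3$/s \cite{Tychkov06} and $L_3=6.5(0.4)(0.6)\times10^{-27}$\,cm$^6$/s \cite{Borbely12}. In an opaque gas the fast atom released by recombination can start an avalanche \cite{Schuster01}. To cover this, we double the three-body loss and let every lost atom deposit heat $k_B\Theta$, where $\frac32k_B\Theta$ is the kinetic energy per atom \cite{cascade_note}. With a vacuum lifetime of at least 10\,s, the central values then give a total loss rate no larger than
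\begin{equation}
\Gamma_l=(n/n_m)\times5.7\,\mathrm s^{-1},
\end{equation}
which we use throughout. We take no credit for the reduced losses in a condensate.

For the uniform ideal Bose gas, $\Theta=qT$ with $q=g_{5/2}(z)/n\lambda_T^3$, where $g_\alpha(z)=\sum_{j\ge1}z^j/j^\alpha$. The ratio $q$ falls from 1 in the classical limit to 0.5135 at the transition. The enthalpy per atom is $h=\frac52k_B\Theta$. By the first law, exchanging $dN$ atoms at a net energy $E$ each gives $Nk_BT\,ds=(E-h)\,dN$, however the walls move. We have $E=\eta'k_BT$ for evaporation and $E=(\frac32-1)k_B\Theta$ for losses, so
\begin{equation}
\dot s=-(\eta'-\tfrac52q)\Gamma_e+2q\Gamma_l,\qquad \dot N=-(\Gamma_e+\Gamma_l)N.
\label{eq:model}
\end{equation}
Without losses, a classical gas thus gains $\eta-1$ powers of $e$ in phase space density for each power of $e$ in atom number. Ergodic evaporation in a deep harmonic trap gains only about $\eta-3$ \cite{Ketterle96}. This is why a low $\eta$, and hence a fast ramp, is affordable here.

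Suppose a stage lowers $s$ by $\Delta s$, and let $J=\int\Gamma_l\,dt$. Integrating Eq.~(\ref{eq:model}) with $q_{\min}\le q\le1$ gives
\begin{equation}
\frac{\Delta s}{\eta'-\frac52q_{\min}}\le\Lambda\le\frac{\Delta s+2J}{\eta-1}+J,
\label{eq:number}
\end{equation}
where $\Lambda=\ln(N_{\rm start}/N_{\rm end})$. The right side bounds the yield. The left side bounds the size of the box, and so gives a lower bound on $\mathcal E$.

In stage I we hold $T=200\,\mu$K with $\eta=5$, while $b=n/n_m$ grows from $b_i=0.0880$ to 1. Here $n\lambda_T^3<0.005$ and the gas is treated as classical. Equation~(\ref{eq:number}) gives $N\le5\times10^7(b_i/b)^{1/4}$, so $\kappa L\le1.58\,b^{7/12}$. Since $1/\mathcal E$ is convex and $1/\mathcal E(1.58)<2$, it follows that $1/\mathcal E\le1+b^{7/12}\le2$. In units of s$^{-1}$,
\[
\dot b/b=-\dot s=(589.7\,\mathcal E-11.4)\,b\ge566\,\mathcal E\,b.
\]
The duration is therefore at most
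\begin{equation}
\frac{b_i^{-1}-1+\frac{12}5\big(b_i^{-5/12}-1\big)}{566\,\mathrm s^{-1}}<26\,\mathrm{ms}.
\end{equation}
Also $J\le(11.4/566)\ln(1/b_i)=0.049$, which gives $\Lambda\le0.682$.

From here on the box shrinks only fast enough to keep $n=n_m$, so that $\dot\Theta/\Theta=2\dot s/3q$. Above the transition we use $zg_{3/2}\ge g_{5/2}^2$. This holds term by term, because $\sum_{j=1}^{l-1}[j(l-j)]^{-5/2}\le(l-1)^{-3/2}$. It implies $z/g_{5/2}\ge q$, and with $\Gamma_0(T)=\Gamma_0(\Theta)/\sqrt q$ we find
\[
(\eta'-\tfrac52q)\,\Gamma_e/q\ge(\eta'-\tfrac52q)\sqrt q\;\Gamma_0(\Theta).
\]
The prefactor is concave in $q$. Its endpoint values show that it is at least $\eta-1$, both for $\eta=5$ with $q\ge0.8$ and for $\eta=4$ with $q\ge0.5135$. The variable $\psi=(\Theta/\mu\mathrm K)^{-1/2}$ then obeys $3\dot\psi\ge A-B\psi$, where $B=2\Gamma_l$ and $A=(\eta-1)\Gamma_0(1\,\mu\mathrm K)$ is evaluated at the smallest $\mathcal E$ of the stage. The time to go from $\psi_i$ to $\psi_f$ is
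\begin{equation}
t\le\frac3B\ln\frac{A-B\psi_i}{A-B\psi_f}.
\label{eq:time}
\end{equation}

Stage II keeps $\eta=5$ down to $\Theta=20\,\mu$K, where $q>0.97$. With $\mathcal E\ge0.5$ we have $A=20.85$\,s$^{-1}$, $t<24$\,ms and $\Lambda\le1.063$. The entropies used here follow from the virial form $s=\frac52-\ln\rho+2^{-5/2}\rho$, with $\rho=n\lambda_\Theta^3$. The left side of Eq.~(\ref{eq:number}) leaves at most $1.18\times10^7$ atoms, so that now $\mathcal E\ge0.58$.

Stage III uses $\eta=4$ and ends at the critical temperature $T_c=2.958\,\mu$K. Here $A=49.3$\,s$^{-1}$, $t<41$\,ms and $\Lambda\le1.440$. The transition is crossed with between $2.07\times10^6$ and $5.6\times10^6$ atoms, so that $\mathcal E\ge0.65$ afterwards.

Stage IV uses $\eta=3$. Below $T_c$ we have $z=1$, the thermal fraction is $f=(T/T_c)^{3/2}$, and $s=\frac52q=1.284f$. Equation~(\ref{eq:model}) becomes
\begin{equation}
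\frac{\dot f}{f}=-\frac{\eta'-s}{\frac52\zeta(5/2)}\,\Gamma_0(T_c)f^{1/3}+\frac45\Gamma_l.
\label{eq:f}
\end{equation}
Thus Eq.~(\ref{eq:time}) applies again, with $\psi=f^{-1/3}$, $A=82.58$\,s$^{-1}$ and $B=4.56$\,s$^{-1}$, and $f=0.1$ is reached within 46\,ms. Over this range the heating term in Eq.~(\ref{eq:f}) is at most 0.12 of the cooling term, so $\Gamma_e\,dt\le-ds/[0.88(\eta'-s)]$ and
\[
\Lambda\le\frac1{0.88}\ln\frac{4.5-0.128}{4.5-1.284}+J<0.612.
\]
The four values of $\Lambda$ sum to less than 3.80. The final condensate number is therefore
\begin{equation}
N_0\ge0.9\times5.0\times10^7\times e^{-3.80}>1.0\times10^6,
\end{equation}
at most 160\,ms after the box is loaded and 300\,ms after the MOT is switched on.

Several checks support the approximations made for the evaporation. The temperature changes by at most a few percent per collision time, and the escaping tails hold at most a few percent of the atoms. The gas is dilute, with $na^3<10^{-5}$. Phase coherence, which the model does not describe, also has time to form. In a potassium box the squared coherence length was found to grow at the interaction-independent rate $3.4\hbar/m$ \cite{Martirosyan24}. For helium in the final box, with $L\approx40\,\mu$m, this corresponds to about 30\,ms, within the time allotted to stage IV.

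A large gain survives if either of two uncertain inputs is weakened. With no assumption about the captured flux, concavity of the loading curve of Ref.~\cite{Abbas21} still gives $N\ge N_st/(1\,\mathrm s)$, and the same condensate takes at most 0.66\,s. If instead the escape rate (\ref{eq:escape}) is halved, the same formulas give $3\times10^5$ condensed atoms in 0.47\,s. None of these times includes detection; the fall to the detector of Ref.~\cite{Abbas21} would add 0.30\,s. The main experimental demand is a set of uniform walls that contract about a hundredfold, and we have not modelled their imperfections.

We have described a He$^*$ sequence in which one contracting box replaces both the magnetic trap and the crossed dipole trap. Within the stated model, it takes a molasses-cooled cloud to a 90\% pure BEC of more than $10^6$ atoms in 0.16\,s, or 0.30\,s including loading. The 3.3\,s of Ref.~\cite{Abbas21} remains the shortest time we know to have been demonstrated. If the prediction is borne out, a correlation measurement of $10^5$ runs would take about 17 hours, including the fall to the detector, rather than nearly four days.

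\begin{thebibliography}{99}
\bibitem{wall_note} A sheet of width $L$, waist $w_0$ and peak intensity $I$ carries power $\sqrt{\pi/2}\,ILw_0$ and has height $U=\hbar\Gamma^2I/8\Delta_wI_{sat}$, with $I_{sat}=0.167$\,mW/cm$^2$. The initial box, with $w_0=30\,\mu$m and $U/k_B=400\,\mu$K, needs about 34\,W of spectrally filtered light at $\Delta_w/2\pi=1$\,THz. Escape during Raman cooling is neglected. The box at the start of evaporation, with $w_0=10\,\mu$m and $U/k_B=1$\,mK, needs about 12\,W at 1064\,nm, and $w_0$ must later shrink to about $3\,\mu$m. For a mean light shift of $0.1k_BT$ the walls scatter about 0.03 photons per atom during evaporation, which we neglect. Gravity is cancelled by a gradient of 0.35\,G/cm. We also neglect the resulting Zeeman shift, which is $\pm34$\,kHz at $L_1$ against a two-photon Doppler width of about 500\,kHz.
\bibitem{raman_note} One arrangement uses a field of a few gauss along a body diagonal of the box, with the Raman beams detuned by $\Delta_R/2\pi\approx3$\,GHz from $2^3P_0$ and the pairs offset from each other in frequency. The absorbed beam of each pair is polarised perpendicular to the field, which removes the resonant $0\to-1$ coupling through $2^3P_0$. A spectrum covering speeds up to 1.3\,m/s needs a two-photon Rabi frequency given by $\Omega_R^2=(2/\pi)\int w_{\mathbf e}\,d\delta$, where $\delta$ is the two-photon detuning, so $\Omega_R=1.3\times10^5$\,s$^{-1}$. Each pair scatters about $\Omega_R\Gamma/2\Delta_R\approx35$\,s$^{-1}$. Six pairs, with repumping and reabsorption, give about 600\,s$^{-1}$, and the pump adds about 175\,s$^{-1}$ through $2^3P_2$.
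\bibitem{cascade_note} This allows three extra lost atoms and $6k_B\Theta$ of heat per recombination, which can be compared with the following estimate. The dimer ionises within a few micrometres, while the free atom carries $E_0=k_B\times2.9$\,mK \cite{Moal06}. Let this atom collide with probability $P_1$ and its descendants with probability $P$, sharing the energy uniformly each time. The spectrum of products obeys $S(E)=2P_1/E_0+2P\int_E^{E_0}S(E')\,dE'/E'$. Hence $S=(2P_1/E_0)(E_0/E)^{2P}$ down to the mean trapping threshold $U'\approx1.5U$, and $S$ is flat below it. With $G=(E_0/U')^{2P-1}$, there are $P_1[1+2P(G-1)/(2P-1)]$ collisions and the deposited heat is $P_1U'G$. For a sphere of equal volume, with the cross section reduced to $0.6\sigma$ at $E_0$, we find $(P_1,P)\approx(0.50,0.66)$ at the start of stage II, $(0.40,0.57)$ at the start of stage III and $(0.26,0.38)$ at the end. These give about 1.0, 2.2 and 0.9 collisions, and less than $5k_B\Theta$ in each case.
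\end{thebibliography}

\end{document}
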